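\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Plane Covering Paths with Three Segments for Every Four Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal path \emph{covers} a point set if it passes through all of its points; it may turn anywhere in the plane. Let $\pi(n)$ be the least number of segments that always suffices to cover $n$ points by a path that does not intersect itself. We show that $\pi(n)\le\ceil{3n/4}$. The best previous bound was $\ceil{6n/7}$, by Akitaya et al.\ (ESA 2025). The proof needs no general position assumption and gives an $O(n\log n)$-time algorithm. The same idea lowers the bound for plane covering trees from $\ceil{4n/5}$ to $\floor{2n/3}+1$ edges, and the bound for perfect rainbow polygons from $7k/5+O(1)$ to $4k/3+2$ vertices.
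\end{abstract}

\section{Introduction}

The number of turns is one of the basic measures of a route through a set of points. Minimizing it is the goal of the nine-dot puzzle, and it matters for machines that move along straight lines more cheaply than they change direction~\cite{SW}. We study how many segments a route needs in the worst case if it may not meet itself.

A \emph{covering path} for a finite set $P\subset\mathbb R^2$ is a polygonal path that contains $P$. Its vertices are arbitrary points of the plane. We call it \emph{plane} if consecutive segments share only their common endpoint and all other pairs of segments are disjoint. The following question goes back to Mori\'c and to Welzl; see~\cite{DO,DGKT}.

\begin{question}\label{q:main}
How large is $\pi(n)$, the least integer such that each set of $n$ points has a plane covering path with at most $\pi(n)$ segments?
\end{question}

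Sorting the points gives $\pi(n)\le n-1$, and sets without three collinear points give $\pi(n)\ge n/2$. Dumitrescu, Gerbner, Keszegh, and T\'oth~\cite{DGKT} were the first to bring the upper bound down to $(1-\varepsilon)n$, with $\varepsilon=1/601\,080\,391$. They also state the lower bound $(5n-4)/9$, which we do not use and to which we return in Remark~\ref{rem:lower}. Biniaz~\cite{Biniaz} reduced the upper bound to about $21n/22$, and Akitaya et al.~\cite{Akitaya} reduced it to $\ceil{6n/7}$.

\subsection{Our Contributions}

We prove that $\pi(n)\le\ceil{3n/4}$ (Theorem~\ref{thm:path}). The path is found in $O(n\log n)$ time, which is optimal in the algebraic decision tree model by a reduction in~\cite{DGKT}. In Section~\ref{sec:more} we apply the method to covering cycles, covering trees, and rainbow polygons. We do not determine the asymptotic value of $\pi(n)/n$.

\paragraph{Comparison with earlier algorithms.}
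From~\cite{Akitaya,Biniaz,DGKT} we take the plan of sorting the points and cutting them into small consecutive blocks. In those algorithms the path finishes one block before it starts the next, and it stays in the vertical strip of the current block. The blocks must then be large enough to save a segment however the path enters them.

We give up this order. Each block of four points is covered, independently of the others, by three segments, two of which run almost vertically and far away from the points. These long segments are then tilted so that they meet in pairs, and a suitable pairing links all blocks into one path at no extra cost. A single distant vertex was used in~\cite{Biniaz,DGKT} to close a path into a cycle. Here distant vertices make all connections between blocks.

\subsection{Related Problems and Results}

When crossings are permitted, $n/2+O(n/\log n)$ segments are enough~\cite{DGKT}, and minimizing the number of segments for a given set is NP-hard~\cite{AMP}.

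Let $\tau(n)$ be the analogue of $\pi(n)$ for plane straight-line trees, where we count edges. The upper bound $\floor{5n/6}$ of~\cite{DGKT} was lowered to $\ceil{4n/5}$ in~\cite{Biniaz}.

A \emph{perfect rainbow polygon} for a colored point set is a simple polygon that contains, in its interior or on its boundary, exactly one point of each color. Let $\rho(k)$ be the least number of vertices that suffices for all $k$-colored sets without three collinear points. Flores-Pe\~naloza et al.~\cite{Flores} proved $\rho(k)\le 10k/7+O(1)$, and Biniaz~\cite{Biniaz} proved $\rho(k)\le 7k/5+O(1)$.

\section{The Algorithm}\label{sec:path}

This section is devoted to the main result.

\begin{theorem}\label{thm:path}
For every set $P$ of $n$ points in the plane, a plane covering path with at most $\ceil{3n/4}$ segments exists and can be computed in $O(n\log n)$ time. In particular, $\pi(n)\le\ceil{3n/4}$.
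\end{theorem}

The algorithm has three steps. It covers $P$ by unbounded pieces, decides which of their ends are to be joined, and then tilts these ends so that they meet.

\paragraph{Preliminaries.}
Assume $n\ge2$. After a generic rotation, the points $p_1,\dots,p_n$ of $P$ have $x$-coordinates $x_1<\dots<x_n$. Collinear points are allowed. Let $\gamma=\min_i(x_{i+1}-x_i)$. The \emph{column} of $p_i$ is the vertical strip $|x-x_i|\le\gamma/3$. The columns are pairwise disjoint.

A \emph{base line} is a line $\ell(p_i,p_{i+1})$ through two consecutive points. Choose $Y>0$ so that $|y|<Y$ at every point $(x,y)$ of every base line with $x_1-\gamma\le x\le x_n+\gamma$. The \emph{band} is the horizontal strip $|y|\le Y$; it contains $P$ in its interior. Put $H=7Y/\gamma$. A line is \emph{steep} if it is vertical or its slope has absolute value at least $H$.

\begin{lemma}\label{lem:steep}
Let $s$ be a steep line through a point $q\in P$, and let $\lambda$ be a base line.
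\begin{enumerate}
\item[(a)] The part of $s$ in the band lies in the column of $q$.
\item[(b)] The lines $s$ and $\lambda$ meet in a single point $u$, which lies in the column of $q$ and in the interior of the band.
\item[(c)] If $q$ is on or above $\lambda$, then $q$ lies on the closed half-line of $s$ that goes up from $u$. Otherwise it lies on the half-line that goes down from $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside the band, the $x$-coordinate along $s$ changes by at most $2Y/H<\gamma/3$. This gives (a). Thus $s$ meets the lines $y=-Y$ and $y=Y$ in the column of $q$. By the choice of $Y$, the first of these two points is below $\lambda$ and the second is above $\lambda$. So $s$, traversed upward, passes from below $\lambda$ to above $\lambda$ between them. This gives (b) and (c).
\end{proof}

\paragraph{Step 1: the pieces.}
Write $n=1+4k+m$ with $0\le m\le 3$. From left to right, split $P$ into the point $p_1$, then $k$ \emph{blocks} of four points, and then a \emph{tail} of $m$ points. We cover each part by a \emph{piece}. The unbounded ends of a piece are steep half-lines, called \emph{legs}. Each leg contains a designated point of $P$, its \emph{anchor}. A leg is \emph{upper} if it goes up and \emph{lower} if it goes down, and we call this its \emph{side}. The slopes of the legs are left open until Step~3.

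\begin{itemize}
\item The piece of $p_1$ is the vertical line through $p_1$. It has one upper and one lower leg, both anchored at $p_1$, but it counts as one segment.

\item Let $a,b,c,d$ be a block, listed from left to right, and let $\lambda=\ell(b,c)$. Take a steep line through $a$ and a steep line through $d$, and let $u$ and $v$ be their intersections with $\lambda$. The piece consists of the \emph{bar} $uv$, the leg that starts at $u$ and contains $a$, and the leg that starts at $v$ and contains $d$. A leg is upper if its anchor is on or above $\lambda$, and lower otherwise; see Lemma~\ref{lem:steep}(c) and Figure~\ref{fig:blocks}. Since $u$ and $v$ lie in the columns of $a$ and $d$, the bar contains $b$ and $c$. The piece has three segments.

\item A nonempty tail gets a single leg, anchored at its leftmost point $a$. If $m=1$, the piece is an upper leg starting at $a$. If the tail is $a,b$, we add the bar $ab$ to that leg. If the tail is $a,b,c$, we define $u\in\ell(b,c)$ and the leg through $a$ as for a block, and add the bar $uc$. So for $m=0,1,2,3$ the tail uses $0,1,2,2$ segments, respectively.
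\end{itemize}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\begin{scope}
\draw[<->] (0,1.5)--(0,-0.1)--(3,0.2)--(3,1.5);
\fill (0,0.7) circle (2.2pt) node[left]{$a$};
\fill (1,0) circle (2.2pt) node[above]{$b$};
\fill (2,0.1) circle (2.2pt) node[above]{$c$};
\fill (3,0.8) circle (2.2pt) node[right]{$d$};
\node at (1.5,-1.8){upper};
\end{scope}
\begin{scope}[xshift=5.2cm]
\draw[<->] (0,1.5)--(0,-0.1)--(3,0.2)--(3,-1.4);
\fill (0,0.7) circle (2.2pt) node[left]{$a$};
\fill (1,0) circle (2.2pt) node[above]{$b$};
\fill (2,0.1) circle (2.2pt) node[above]{$c$};
\fill (3,-0.6) circle (2.2pt) node[right]{$d$};
\node at (1.5,-1.8){mixed};
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw[<->] (0,-1.4)--(0,-0.1)--(3,0.2)--(3,-1.4);
\fill (0,-0.7) circle (2.2pt) node[left]{$a$};
\fill (1,0) circle (2.2pt) node[above]{$b$};
\fill (2,0.1) circle (2.2pt) node[above]{$c$};
\fill (3,-0.6) circle (2.2pt) node[right]{$d$};
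\node at (1.5,-1.8){lower};
\end{scope}
\end{tikzpicture}
\caption{The pieces of a block, drawn with vertical legs. A mixed piece may also have its lower leg on the left.}
\label{fig:blocks}
\end{figure}

The side of each leg depends only on $P$, and not on the steep line chosen for it.

\begin{lemma}\label{lem:band}
For every choice of the steep lines, the parts of the pieces inside the band are pairwise disjoint plane paths that together cover $P$. Only upper legs have points above the band, and only lower legs have points below it.
\end{lemma}

\begin{proof}
All bars lie in the interior of the band, and every leg starts there. This gives the second statement. By Lemma~\ref{lem:steep}, the part of a piece inside the band lies between the left boundary of the column of its first point and the right boundary of the column of its last point. These ranges are disjoint for different pieces. Inside the band, the two legs of a block lie in different columns. Each leg meets the line of its bar only at its own starting point. Coverage was checked in the construction.
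\end{proof}

\paragraph{Step 2: the pairing.}
We order the legs of each side by the $x$-coordinates of their anchors.

\begin{lemma}\label{lem:pair}
In $O(n)$ time one can form disjoint pairs of legs, each consisting of two legs of the same side, with the following properties.
\begin{enumerate}
\item[(i)] Linking the two legs of every pair combines all pieces into a single open chain.
\item[(ii)] If a leg lies between the two legs of a pair of its own side, then it is paired, and its partner also lies between them.
\end{enumerate}
\end{lemma}

\begin{proof}
Set the tail aside. Call each other piece \emph{upper} if it has two upper legs, \emph{lower} if it has two lower legs, and \emph{mixed} otherwise. The first piece is mixed. Cut the left-to-right sequence of pieces immediately before every mixed piece. This gives \emph{groups} $G_1,\dots,G_t$, each consisting of one mixed piece followed by upper and lower pieces.

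\emph{Pairs within a group.} Let $e_0,e_1,\dots,e_{2j}$ be the upper legs of a group, from left to right. Then $e_0$ belongs to the mixed piece, and $e_{2i-1},e_{2i}$ belong to the $i$th upper piece. Form the pairs
\[
(e_0,e_1),\ (e_2,e_3),\ \dots,\ (e_{2j-2},e_{2j-1}).
\]
They string all upper pieces of the group onto the upper leg of the mixed piece. Treat the lower legs in the same way. The group is now one chain. Its two ends are its rightmost upper leg and its rightmost lower leg, which we call its \emph{free} legs.

\emph{Pairs between groups.} Let $\sigma_t$ be the side of the leg of the tail, or ``upper'' if the tail is empty. For $i=t-1,\dots,1$, let $\sigma_i$ be the side opposite to $\sigma_{i+1}$. For each $i<t$, pair the free legs of $G_i$ and $G_{i+1}$ of side $\sigma_i$. If there is a tail, pair its leg with the free leg of $G_t$ of side $\sigma_t$. Since the sides alternate, no leg is used twice. The groups are linked in the order $G_1,\dots,G_t$, followed by the tail. This proves (i).

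For (ii), note that a pair within a group has no leg of its side between its two legs. The same is true of the pair that contains the leg of the tail. Now consider the pair linking $G_i$ and $G_{i+1}$. A free leg is the rightmost leg of its side in its group. Hence the legs of side $\sigma_i$ between the two legs of this pair are exactly the non-free legs of that side in $G_{i+1}$. These are paired among themselves.
\end{proof}

\paragraph{Step 3: the slopes.}
The two legs at $p_1$ stay vertical. Every unpaired leg is also made vertical, and it is cut off at its anchor. If this leaves a segment of length zero, we drop it. The remaining legs get the following slopes.
\begin{itemize}
\item In an upper pair, the left leg gets slope $H$ and the right leg gets slope $-H$.
\item In a lower pair, the left leg gets slope $-H$ and the right leg gets slope $H$.
\end{itemize}
A paired leg at $p_1$ is always the left leg of its pair. Thus in every pair the right leg leans toward the left leg, and the left leg is vertical or leans toward the right leg. The two legs leave the band in disjoint columns, so they meet outside the band. We cut both off at their meeting point.

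By Lemma~\ref{lem:pair}(i) we obtain a single polygonal path $\Delta$. No anchor and no bar has been cut away, so $\Delta$ covers $P$.

\paragraph{The path is plane.}
By Lemma~\ref{lem:band}, $\Delta$ has no self-intersection inside the band. By symmetry it remains to consider the half-plane $y\ge Y$. There $\Delta$ consists of one \emph{tent} for each upper pair, formed by the parts of its two legs in that half-plane.

Suppose that the legs of a pair meet the line $y=Y$ at $x$-coordinates $f<f'$. The tent projects onto the interval $[f,f']$ of the $x$-axis. Its right side lies on the line $y-Y=H(f'-x)$. Its left side lies on the line $y-Y=H(x-f)$, or on the line $x=f$ if the anchor is $p_1$.

Legs meet $y=Y$ in the order of their anchors. So by Lemma~\ref{lem:pair}(ii), the intervals of two tents are either disjoint or strictly nested. If they are disjoint, so are the tents. Suppose instead that the second tent has the interval $[g,g']$, where $f<g<g'<f'$. It is not anchored at $p_1$, so each of its points $(x,y)$ satisfies
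\[
x\ge g>f,\qquad y-Y\le H(x-g)<H(x-f),\qquad y-Y\le H(g'-x)<H(f'-x).
\]
Such a point lies on neither side of the first tent. Hence $\Delta$ is plane.

\paragraph{Number of segments and running time.}
Steps~2 and~3 add no segments. For $m=0,1,2,3$, the path therefore has at most
\[
3k+1,\qquad 3k+2,\qquad 3k+3,\qquad 3k+3
\]
segments, respectively. In each case this equals $3k+\ceil{3(m+1)/4}=\ceil{3n/4}$.

Choosing the coordinates and sorting take $O(n\log n)$ time. After that, $\gamma$, $Y$, the sides of the legs, the pairing, and the vertices of $\Delta$ are found in $O(n)$ time. Theorem~\ref{thm:path} follows.\qed

\section{Cycles, Trees, and Rainbow Polygons}\label{sec:more}

We keep the notation of Section~\ref{sec:path}.

\begin{corollary}
Every set of $n$ points lies on the boundary of a simple polygon with at most $3n/4+6$ sides.
\end{corollary}

\begin{proof}
Add at most three points on the right so that the tail is empty. If the number $t$ of groups is odd, add four more points that form a block with a mixed piece. Now $t$ is even, so $\sigma_t$ is upper and $\sigma_1$ is lower. The two unpaired legs are then the free upper legs of $G_1$ and $G_t$. By Lemma~\ref{lem:pair}(ii), neither lies between the legs of an upper pair. Pairing them with each other therefore preserves (ii), and it closes the chain. Step~3 and the planarity argument apply unchanged. With $n'\le n+7$ points, the polygon has at most $(3n'+1)/4<3n/4+6$ sides.
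\end{proof}

In a tree, a piece needs only one leg, and all legs of one side can end at the same vertex.

\begin{theorem}\label{thm:tree}
Every set $P$ of $n$ points has a plane covering tree with at most $\floor{2n/3}+1$ edges, and it can be computed in $O(n\log n)$ time. In particular, $\tau(n)\le\floor{2n/3}+1$.
\end{theorem}

\begin{proof}
Assume $n\ge 2$. Choose $Z\ge Y+H(x_n-x_1)$, and let $z^+=(x_1,Z)$ and $z^-=(x_1,-Z)$. Every line through $z^+$ or $z^-$ and a point of $P$ is steep. Start with the edge $z^+z^-$, which covers $p_1$.

Write $n-1=3k+r$ with $0\le r\le2$. Split $p_2,\dots,p_n$ into $k$ consecutive triples followed by $r$ single points. For a triple $a,b,c$, let $z=z^+$ if $a$ is on or above $\ell(b,c)$, and let $z=z^-$ otherwise. Let $u$ be the intersection of $\ell(z,a)$ and $\ell(b,c)$, and add the edges $zu$ and $uc$. By Lemma~\ref{lem:steep}, $zu$ contains $a$, and $uc$ contains $b$ and $c$. Join each single point to $z^+$.

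The result is a covering tree with $1+2k+r=\floor{2n/3}+1$ edges. Inside the band it is plane, by the argument of Lemma~\ref{lem:band}. All edges that reach above the band end at $z^+$. They leave the band in different columns, so they lie on different lines and meet only at $z^+$. The same holds below the band for $z^-$. The running time is dominated by sorting.
\end{proof}

To pass from trees to polygons we use the thickening construction of Flores-Pe\~naloza et al.~\cite[Section~2]{Flores}. Let $T$ be a plane straight-line tree with $e$ edges, not all collinear. Their construction gives, inside any prescribed neighborhood of $T$, a simple polygon that contains $T$. It has at most one vertex for each angle at a vertex of $T$, and hence at most $2e$ vertices.

\begin{corollary}
For $k\ge3$ we have $\rho(k)\le 2\floor{2k/3}+2\le 4k/3+2$.
\end{corollary}

\begin{proof}
Let $S$ be a $k$-colored set without three collinear points, rotated so that its $x$-coordinates are distinct. Let $P$ contain one point of each color, and build the tree $T$ of Theorem~\ref{thm:tree} for $P$.

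The edge $z^+z^-$ contains no point of $S$ other than $p_1$. An edge $uc$ lies on a line through two points of $P$, so it avoids $S\setminus P$. Every other edge lies on a line through $z^+$ or $z^-$ and a point of $P\setminus\{p_1\}$. These lines avoid $S\setminus P$ for all but finitely many values of $Z$, and we choose $Z$ accordingly. Then $T\cap S=P$, and a sufficiently tight thickening of $T$ is a perfect rainbow polygon.
\end{proof}

\section{Open Problems}

Question~\ref{q:main} remains open, and we have no evidence that $3/4$ is the right constant. A natural next target is $2n/3+O(1)$. One would reach it if a single vertical segment through one point could always connect two consecutive bars. This requires the point to lie between the lines of the two bars. For a sequence of points that turns alternately left and right, the point is always above both lines or below both, so a further idea is needed.

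The lower bound also deserves a new look.

\begin{remark}\label{rem:lower}
The bound $(5n-4)/9$ of~\cite{DGKT} is stated for sets of close \emph{twins}. As described in the arXiv version of that paper, they have the form
\[
a_i=(\xi_i,\xi_i^2),\qquad b_i=a_i+t_i(1,\mu_i)\qquad(1\le i\le k),
\]
where $0<\xi_1<\dots<\xi_k$, $\mu_i>2\xi_k$, the $t_i$ are small and positive, and $n=2k$. When the $t_i$ are small enough, such a set has a plane covering path with only $n/2+1$ segments.

To see this, visit the twins in the order $1,k,2,k-1,\dots$. Between successive twins $i$ and $j$, use the line $\ell(a_i,b_j)$, whose slope is close to $\xi_i+\xi_j<2\xi_k$. At twin $j$, the incoming line passes through $b_j$, the outgoing line passes through $a_j$, and both slopes are less than $\mu_j$. If we arrive from the left, the outgoing line has the larger slope, so the two lines meet to the right of $b_j$. If we arrive from the right, it has the smaller slope, so they meet to the left of $a_j$. In both cases we turn after passing both points, at a vertex that tends to $a_j$ as the $t_i$ tend to $0$.

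The path is thus a small perturbation of the plane zigzag $a_1,a_k,a_2,a_{k-1},\dots$. Its $k-1$ segments cover everything except one point of the first twin and one of the last, and two short segments cover these.

We cannot reconcile this path with the bound stated for these sets. It does not show that the inequality $\pi(n)\ge 5n/9-O(1)$ is false, since other sets may attain it. It does lead us to ask whether $\pi(n)=n/2+o(n)$ can be ruled out.
\end{remark}

\end{document}
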